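\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{example}{Example}

\def \remarks {\noindent {\bf Remarks.}\ \ }
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{cconv}
\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \CC {\mathcal{C}}
\def \EE {\mathcal{E}}
\def \e {\varepsilon}
\def \vol {{\rm vol}}

\begin{document}

\title{The sharp bound for integer cells in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  If a convex set $K$ in $\R^n$ has volume larger than $2^n$, then one of
  its coordinate projections contains at least $\vol(\frac13 K)$ integer
  cells. Both constants are optimal. This sharpens a theorem of Vershynin,
  in which they are $6^n$ and $\frac16$. The proof rests on a Sauer-Shelah
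  lemma for the Lebesgue measure, which also solves the extremal problem for
  general sets exactly, in every dimension and for every number of cells.
  We then remove the exponential losses from two results on coordinate
  sections. The loss becomes logarithmic in the Coordinate Volume Ratio
  Theorem, and quadratic in the duality of diameters.
\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's Theorem, a symmetric convex set in $\R^n$ of volume larger
than $2^n$ has a nonzero integer point. Vershynin \cite{V} found an analogue
of this fact for {\em integer cells}, that is, for the cubes $z + [0,1]^n$
with $z \in \Z^n$. A set of large volume may be too thin to hold a cell, so
one looks for cells in its coordinate projections. The main theorem of
\cite{V} says that if a convex set $K$ has volume at least $6^n$, then some
coordinate projection of $K$ contains at least $\vol(\frac16 K)$ cells.
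We know of no later improvement. Here we prove the optimal form of this
theorem.

\begin{theorem}                              \label{main}
  Let $K$ be a convex set in $\R^n$ with $\vol(K) > 2^n$. Then for some
  coordinate projection $P$, the set $PK$ contains at least
  $\vol(\frac13 K)$ cells of the lattice $P\Z^n$.
\end{theorem}
\noindent (The coordinate projections are the orthogonal projections $P_I$
onto $\R^I$, where $I$ is a nonempty subset of $[n] = \{1,\ldots,n\}$.
From now on $|K|$ is the volume of $K$, and $|P_I K|$ is computed in $\R^I$.)

\medskip
Neither constant can be improved, in any dimension. The projections of the
open cube $(0,2)^n$ contain no cells, and each projection of $(0,3)^n$
contains exactly one. Slightly smaller closed cubes show the same for
compact sets.

\medskip
\paragraph{Combinatorics: a Sauer-Shelah lemma for the volume.}
The argument in \cite{V} extends the Sauer-Shelah lemma, in the form due to
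Pajor \cite{Pa}, to subsets of $\Z^n$, and applies it to the integer points
of a random translate of $K$. To undo the translation one has to double $K$.
We avoid this loss by running the induction on the volume itself.

As in \cite{V}, convexity is not needed if the cells are counted in the
{\em coordinate convex hull} $\cconv PK$. This set, whose definition is
recalled in Section~\ref{s:SS}, lies between $PK$ and its convex hull.

\begin{theorem}                              \label{SS}
  For every measurable set $K$ in $\R^n$,
  $$
  |K| \le 2^n + \sum_P 2^{\,n - \rank P} \,
          \# \big( \text{integer cells in $\cconv PK$} \big),
  $$
  where $P$ runs over the coordinate projections.
\end{theorem}

This inequality determines exactly how large a set with few cells can be.

\begin{theorem}                              \label{extremal}
  Let $n \ge 1$ and $N \ge 0$ be integers. Consider the measurable sets $K$
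  in $\R^n$ such that $\cconv PK$ contains at most $N$ integer cells for
  every coordinate projection $P$. The maximal volume of such a set equals
  $$
  2^n + (3^n - 2^n) N.
  $$
\end{theorem}
\noindent The bound given by \cite[Theorem 2.10]{V} is $2^n + 4^n N$.
Theorems \ref{main}--\ref{extremal} are proved in Section~\ref{s:SS}.

\medskip
\paragraph{Convex geometry: coordinate sections.}
In \cite{V}, counting cells leads to coordinate versions of the Volume Ratio
Theorem and of Milman's duality of diameters. Both versions lose an
exponential factor, and a better constant in Theorem~\ref{main} does not by
itself remove it. We remove it by combining the one-dimensional step behind
Theorem~\ref{SS} with random sampling.

We keep the normalization of \cite{V}: $B_\infty^n = [-1,1]^n$ and
$B_1^n = \{x : \|x\|_1 \le n\}$, where $\|x\|_1 = \sum_i |x(i)|$.
Symmetric sets are symmetric about the origin. The letters
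$C, c, C_1, \ldots$ stand for positive absolute constants.

\begin{theorem}                              \label{cvr}
  Let $K \supset B_\infty^n$ be a symmetric convex body in $\R^n$, and let
  $1 \le k \le n$. Then some coordinate subspace $E$ of codimension $k-1$
  satisfies
  $$
  K \cap E \subset C \log(en/k) \, |\tfrac12 K|^{1/k} \, B_1^n.
  $$
\end{theorem}
\noindent Note that $|\frac12 K| = |K|/|B_\infty^n|$. The estimate is optimal
up to the logarithm. In \cite[Theorem 1.3]{V} the factor in front of
$|\frac12 K|^{1/k}$ is $C^{n/k}$, and the problem of the correct dependence
on $n/k$ is raised there. A factor $Cn/k$ follows from the dual estimate
\cite[Theorem 4.1]{V} together with the symmetric Mahler conjecture, a proof
of which was recently announced in \cite{O}. We do not use that result.

\medskip
For a symmetric convex body $K$, the least diameter of a $k$-dimensional
coordinate section is measured by
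$$
r_k(K) = \frac{2}{\sqrt n} \, \min_{\# I = k} \;
         \max_{x \in K \cap \R^I} \|x\|_1 .
$$
By \cite[Theorem 1.4]{V}, one has $r_k(K) \, r_m(K^\circ) \le C^{1/\e}$
whenever $k + m \le (1-\e) n$. For arbitrary subspaces and Euclidean
diameters, Milman's bound \cite{Mi} is $C/\e$. For earlier work on
coordinate subspaces, including a duality for ellipsoids, see \cite{GM}.
We show that the dependence on $\e$ is polynomial in the coordinate case too.

\begin{theorem}                              \label{duality}
  Let $K$ be a symmetric convex body in $\R^n$, and let $k, m$ be positive
  integers with $k + m \le n+1$. Then
  $$
  r_k(K) \, r_m(K^\circ) \le C \Big( \frac{n}{n+2-k-m} \Big)^2 .
  $$
  In particular, the product is at most $C/\e^2$ if $k + m \le (1-\e)n$.
\end{theorem}

\remarks {\bf 1.} The range of $k$ and $m$ is the largest possible.
If $k + m \ge n+2$, take a subspace $F$ of dimension $n-k+1$. Every
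$k$-dimensional subspace meets $F$ nontrivially, and every $m$-dimensional
one meets $F^\perp$ nontrivially. So the product is unbounded on ellipsoids
that are long in $F$ and short in $F^\perp$.

{\bf 2.} Unlike Theorems \ref{main}--\ref{extremal}, the last two theorems
may not be final. We do not know whether the logarithm in Theorem~\ref{cvr}
is needed. An example in Section~\ref{s:duality} shows that the best exponent
of $1/\e$ in Theorem~\ref{duality} lies between $1$ and $2$, but we have not
determined it.

\section{Sauer-Shelah Lemma in $\R^n$}              \label{s:SS}

We begin with the notion of convexity used in \cite{V}.

\begin{definition}
  A point $x \in \R^I$ belongs to the {\em coordinate convex hull}
  $\cconv A$ of a set $A \subset \R^I$ if for each $\theta \in \{-1,1\}^I$
  there is a point $y_\theta \in A$ with
  $\theta(i) \big( y_\theta(i) - x(i) \big) \ge 0$ for all $i \in I$.
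\end{definition}

Such a point $x$ cannot be strictly separated from the points $y_\theta$ by
a linear functional, as one sees by taking for $\theta$ the signs of its
coefficients. Hence $A \subset \cconv A \subset \conv A$. In particular,
$\cconv PK = PK$ for convex $K$.

Let $\CC = z + [0,1]^I$, where $z \in \Z^I$. We say that a set
$K \subset \R^n$ {\em shatters} $\CC$ if for every $J \subset I$ there is a
point $y \in K$ with
\begin{equation}                                \label{shatter}
  y(i) \ge z(i) + 1 \ \ \text{for $i \in J$}, \qquad
  y(i) \le z(i) \ \ \text{for $i \in I \setminus J$}.
\end{equation}
This clearly implies $\CC \subset \cconv P_I K$. The converse follows by
applying the definition to the vertices of $\CC$.

Let $N_I(K)$ be the number of cells in $\R^I$ shattered by $K$. We also allow
$I = \emptyset$. The space $\R^\emptyset$ is a point of volume $1$, and it
has one cell, which is shattered by every nonempty set. In this notation,
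Theorem~\ref{SS} follows from the inequality
\begin{equation}                                \label{weighted}
  |K| \le \sum_{I \subset [n]} 2^{\,n - \# I} N_I(K).
\end{equation}
Equality holds here for the boxes $\prod_i (0, b_i + 2)$ with integers
$b_i \ge 0$, since for them $N_I = \prod_{i \in I} b_i$.

\medskip
\paragraph{The proof.}
For $t \in \R$, consider the slice
$K^t = \{ x \in \R^{n-1} : (x,t) \in K \}$.
The next lemma is a continuous counterpart of \cite[Lemma 2.7]{V}.

\begin{lemma}                                   \label{slices}
  Let $K \subset \R^n$ be compact and let $I \subset [n-1]$. Then
  $$
  \int_\R N_I(K^t) \, dt \le 2 N_I(K) + N_{I \cup \{n\}}(K).
  $$
\end{lemma}

\begin{proof}
For a cell $\CC$ in $\R^I$, let $T(\CC)$ be the set of all $t$ such that
$K^t$ shatters $\CC$. For each $J$, the last coordinates of the points
$y \in K$ satisfying \eqref{shatter} form a compact set. The intersection of
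these sets is $T(\CC)$, so $T(\CC)$ is compact. The integral in the lemma
equals $\sum_\CC |T(\CC)|$.

Suppose $T(\CC)$ is nonempty, and let $\alpha$ and $\beta$ be its smallest
and largest points. Then $K$ shatters $\CC$. It also shatters
$\CC \times [a,a+1]$ for every integer $a$ with
$[a,a+1] \subset [\alpha,\beta]$. Indeed, we take the point $y$ from the
slice at height $\alpha$ when $y(n) \le a$ is required, and from the slice at
height $\beta$ when $y(n) \ge a+1$ is required. There are at least
$\lfloor \beta \rfloor - \lceil \alpha \rceil \ge \beta - \alpha - 2$
such integers $a$. Therefore
$$
|T(\CC)| \le \beta - \alpha
\le 2 + \# \{ a \in \Z : \text{$K$ shatters $\CC \times [a,a+1]$} \}.
$$
Sum this over the cells $\CC$ with nonempty $T(\CC)$, of which there are at
most $N_I(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SS}]
The numbers $N_I(K)$ increase with $K$. So by the inner regularity of the
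Lebesgue measure, it suffices to prove \eqref{weighted} for compact sets.
We use induction on $n$, the case $n=0$ being trivial. Fubini's theorem, the
induction hypothesis and Lemma~\ref{slices} give
\begin{align*}
|K| = \int_\R |K^t| \, dt
&\le \sum_{I \subset [n-1]} 2^{\,n-1-\# I} \int_\R N_I(K^t) \, dt \\
&\le \sum_{I \subset [n-1]}
   \Big( 2^{\,n-\# I} N_I(K) + 2^{\,n-1-\# I} N_{I \cup \{n\}}(K) \Big).
\end{align*}
The last sum is the right hand side of \eqref{weighted}.
\end{proof}

\paragraph{The extremal sets.}
These are chains of cubes of side $3$ placed along the main diagonal.

\begin{proof}[Proof of Theorem \ref{extremal}]
Since $\sum_{I \ne \emptyset} 2^{\,n - \# I} = 3^n - 2^n$, the upper bound
follows from Theorem~\ref{SS}. For $N = 0$ it is attained by $(0,2)^n$.
For $N \ge 1$, let
$$
U = \bigcup_{j=0}^{N-1} (j, j+3)^n .
$$
If $j \ge 1$, the cube $(j,j+3)^n$ meets the union of the preceding cubes in
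$(j,j+2)^n$. Hence $|U| = 3^n + (N-1)(3^n - 2^n) = 2^n + (3^n - 2^n)N$.

Suppose that $U$ shatters $z + [0,1]^I$, where $I \ne \emptyset$. Since
$U \subset (0,N+2)^n$, we have $1 \le z(i) \le N$ for all $i \in I$. Let
$i, i'$ be distinct elements of $I$. One of the cubes $(j,j+3)^n$ has a point
$y$ with $y(i) \ge z(i)+1$ and $y(i') \le z(i')$. As $z$ is an integer
vector, this forces $z(i) \le j+1 \le z(i')$. Exchanging $i$ and $i'$, we see
that all coordinates of $z$ are equal. Thus $N_I(U) \le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the largest number of cells in a coordinate projection of $K$.
We may assume that it is finite. By Theorem~\ref{extremal},
$|K| \le 2^n + (3^n - 2^n)N$. Since $|K| > 2^n$, the integer $N$ is at least
$1$. Then $2^n \le 2^n N$, and so $|K| \le 3^n N$.
\end{proof}

\remarks {\bf 1.} The constant $\frac13$ remains optimal for convex sets of
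arbitrarily large volume. The projections of the box
$K = (0,N+2) \times (0,3)^{n-1}$, $N \ge 1$, contain at most
$N < 3 \, |\frac13 K|$ cells each. So within the class of convex sets, the
bound of Theorem~\ref{extremal} is exact for $N \le 1$ and is sharp up to a
factor of $3$ for all $n$ and $N$.

{\bf 2.} One might expect Minkowski's constant $\frac12$ for {\em symmetric}
convex sets. This is false. Let
$$
K = \{ x \in \R^3 : \; |x(i)| < 2, \ |x(i) - x(j)| < 2
       \ \text{for all $i,j$} \}.
$$
Split $K$ according to which of the numbers $0, x(1), x(2), x(3)$ is the
smallest. Up to null sets, this gives four unimodular images of $(0,2)^3$,
so $|K| = 32$. The only cells in $P_I K$ are $[0,1]^I$ and $[-1,0]^I$.
Thus $K$ and its Cartesian powers show that the best constant for symmetric
convex sets lies between $\frac13$ and $16^{-1/3} < 0.397$. We leave its
value open.

\section{The Coordinate Volume Ratio Theorem}        \label{s:cvr}

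For a convex body $K$ in $\R^n$ and $1 \le k \le n$, put
$$
V_k(K) = \max_{\# T = k} |P_T K|^{1/k}, \qquad
\bar V_k(K) = \bigg( \binom{n}{k}^{-1} \sum_{\# T = k} |P_T K| \bigg)^{1/k}.
$$
Theorems \ref{cvr} and \ref{duality} both come from the following result,
whose proof occupies the second half of this section.

\begin{theorem}                                 \label{sections}
  Let $K$ be a symmetric convex body in $\R^n$ and let $1 \le k \le n$.
  Then some coordinate subspace $E$ of codimension $k-1$ satisfies
  $$
  K \cap E \subset
  C \min \big\{ V_k(K), \ \log(en/k) \, \bar V_k(K) \big\} \, B_1^n.
  $$
\end{theorem}

We will use three known facts about a symmetric convex body $L$ in $\R^d$.
For every $S \subset [d]$ and $\eta > 0$,
\begin{gather}
  |L| \le |L \cap \R^S| \, |P_{S^c} L| \le \binom{d}{\# S} |L|,
                                                \label{RS} \\
  \frac{\pi^d}{d!} \le |L| \, |L^\circ| \le \frac{(2\pi)^d}{d!},
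                                                \label{santalo} \\
  |L + \eta B_\infty^d| = \sum_{T \subset [d]} (2\eta)^{\# T} |P_{T^c} L|.
                                                \label{steiner}
\end{gather}
In \eqref{RS}, the lower bound holds because the central section is the
largest of the parallel ones, and the upper bound is due to Rogers and
Shephard \cite{RS}. By approximation, the upper bound also holds when $L$ has
empty interior. In \eqref{santalo}, the upper bound follows from Santal\'o's
inequality (see \cite{Sch}), and the lower bound is the Bourgain-Milman
inequality \cite{BM} with Kuperberg's constant \cite{Ku}. Formula
\eqref{steiner} is obtained by adding the $d$ coordinate segments one at a
time.

\medskip
\paragraph{1.}
Theorem \ref{sections} implies Theorem \ref{cvr}. Indeed, by \eqref{steiner}
the mixed volume of $k$ copies of $K$ and $n-k$ copies of $B_\infty^n$ equals
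$2^{n-k} \bar V_k(K)^k$. Mixed volumes are monotone \cite[\S 5.1]{Sch}, so
this number is at most $|K|$ if $B_\infty^n \subset K$. Hence
$\bar V_k(K) \le 2 \, |\frac12 K|^{1/k}$.

\medskip
\paragraph{2.}
For an arbitrary symmetric convex body, \eqref{RS} gives
$$
V_k(K) \le \frac{en}{k} \, \max_E \Big( \frac{|K|}{|K \cap E|} \Big)^{1/k},
$$
where $E$ runs over the coordinate subspaces of codimension $k$. So in the
general Coordinate Volume Ratio Theorem \cite[Theorem 3.1]{V}, the factor
$C^{n/k}$ can be replaced by $Cn/k$.

\medskip
\paragraph{3.}
The cube shows that the bound $C V_k(K)$ has the right order for
$k \le n/2$. To see that Theorem~\ref{cvr} is optimal up to the logarithm,
let $k < n$, $\lambda \ge 2$ and
$$
K = \Big\{ x : \; \frac{1}{\lambda n} \sum_{i \le k} |x(i)|
        + \frac{n}{n+k} \max_{i > k} |x(i)| \le 1 \Big\}.
$$
Then $K \supset B_\infty^n$ and
$|\frac12 K| = \binom{n}{k}^{-1} \frac{(\lambda n)^k}{k!} (1 + \frac kn)^{n-k}
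\le (e^2 \lambda)^k$. Every coordinate subspace of codimension $k-1$ contains
one of the points $\lambda n e_i \in K$, $i \le k$, and these points lie on
the boundary of $\lambda B_1^n$.

\medskip
\paragraph{The proof.}
The first lemma compares the two halves of a random partition of the
coordinates. Like Lemma~\ref{slices}, it is proved chord by chord. The idea
of averaging the volumes of Minkowski differences with a random zonotope is
due to Reis and Rothvoss \cite{RR}, who used it to sparsify zonotopes.

\begin{lemma}                                   \label{split}
  Let $M \subset \R^t$ be a compact symmetric convex set, let $\tau > 0$, and
  put $W = \sum_{R \subset [t]} \tau^{\# R} |P_R M|$. With probability at
  least $1/W$, a uniformly distributed subset $J \subset [t]$ satisfies
  \begin{equation}                              \label{halves}
    \sum_{r \notin J} |x(r)| \le \sum_{r \in J} |x(r)| + \frac{t}{\tau}
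    \qquad \text{for all $x \in M$}.
  \end{equation}
\end{lemma}

\begin{proof}
By approximating $M$ from outside, we may assume that it is a body. Let
$L = M^\circ$, $\eta = \tau/t$ and $\sigma_r = [-\eta e_r, \eta e_r]$.
For a compact convex set $X$, consider the sets $X + \sigma_r$ and
$X \ominus \sigma_r = \{ y : y + \sigma_r \subset X \}$. A chord of $X$ of
length $l$ parallel to $e_r$ gives chords of lengths $l + 2\eta$ and
$\max(l - 2\eta, 0)$ in these sets. Hence
\begin{equation}                                \label{chords}
  |X + \sigma_r| + |X \ominus \sigma_r| \ge 2|X|.
\end{equation}
Start with $L$, and for $r = 1, \ldots, t$ apply the operation $+ \, \sigma_r$
if $r \in J$ and the operation $\ominus \, \sigma_r$ if $r \notin J$. The
result is a symmetric convex set $L_J$, possibly empty. By \eqref{chords},
$\E |L_J| \ge |L|$. Since $(X \ominus \sigma_r) + \sigma_r \subset X$,
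induction on $r$ gives
\begin{equation}                                \label{inclusion}
  L_J + \sum_{r \notin J} \sigma_r \subset L + \sum_{r \in J} \sigma_r .
\end{equation}
In particular $L_J \subset L + \eta B_\infty^t$, so $L_J$ is nonempty with
probability at least $|L| / |L + \eta B_\infty^t|$. In that case $0 \in L_J$,
and comparing the support functions in \eqref{inclusion} at a point $x \in M$
yields \eqref{halves}.

It remains to estimate the ratio of the volumes. Let $\# R = j$. The polar of
$P_R M$ in $\R^R$ is $L \cap \R^R$. By \eqref{RS} and \eqref{santalo},
$$
\frac{|P_{R^c} L|}{|L|} \le \frac{t^j}{j! \, |L \cap \R^R|}
\le \Big( \frac{t}{\pi} \Big)^j |P_R M|.
$$
As $2 \eta t / \pi \le \tau$, formula \eqref{steiner} gives
$|L + \eta B_\infty^t| \le W |L|$.
\end{proof}

For $S \subset [n]$, write
$K_S = \{ x \in K : x(i) = 0 \text{ for all } i \in S \}$.
We next find a section $K_S$ on which most of the coordinates are controlled.
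The argument is a form of the double sampling of Vapnik and Chervonenkis
\cite{VC}.

\begin{lemma}                                   \label{most}
  Let $K \subset \R^n$ be a compact symmetric convex set, let $p$ be a
  probability measure with positive weights on a set $D \subset [n]$, and let
  $A, s > 0$. Assume that
  $$
  f_j := \sum_{T \subset D, \ \# T = j} |P_T K| \le \frac{A^j}{(j!)^2}
  \qquad \text{for $1 \le j \le \max(s,1)$}.
  $$
  Then there are sets $S, G \subset D$ with $\# S \le s$ and $p(G) \ge 7/8$
  such that
  $$
  \sum_{i \in G} |x(i)| \le \frac{CA}{s} \qquad \text{for all $x \in K_S$}.
  $$
\end{lemma}

\begin{proof}
Let $\delta = 10^{-3}$. If $s < 1/\delta$, take $S = \emptyset$ and $G = D$,
and note that $\sum_{i \in D} |x(i)| \le f_1 \le A$ on $K$. Otherwise put
$t = \lfloor s \rfloor$, so that $t \ge 1/\delta$ and $t \ge s/2$.

Let $i_1, \ldots, i_t$ be independent indices with law $p$, and let
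$$
M = \big\{ \big( x(i_r)/p(i_r) \big)_{r \le t} : \; x \in K \big\}
\subset \R^t .
$$
Fix $R \subset [t]$ with $\# R = j$. If two of the indices $i_r$, $r \in R$,
coincide, then $|P_R M| = 0$. They form a given $j$-element set $T$ with
probability $j! \prod_{i \in T} p(i)$, and then
$|P_R M| = |P_T K| / \prod_{i \in T} p(i)$. Thus $\E |P_R M| = j! \, f_j$,
where $f_0 = 1$. For $\tau = \delta^2 t / A$, the quantity $W$ of
Lemma~\ref{split} therefore satisfies
$$
\E W = \sum_{j=0}^t \binom{t}{j} \tau^j j! \, f_j
\le \sum_{j \ge 0} \frac{(\delta t)^{2j}}{(j!)^2} \le e^{2 \delta t}.
$$
Choose $J$ independently of the indices, and let $\EE$ be the event
\eqref{halves}. By Lemma~\ref{split} and Jensen's inequality, its probability
is at least $\E (1/W) \ge e^{-2\delta t}$.

Put $u = t - \# J$. By Hoeffding's inequality, the probability that $u < t/4$
is at most $e^{-t/8} \le \frac12 e^{-2\delta t}$. So we can fix $J$ and
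$(i_r)_{r \in J}$ in such a way that $u \ge t/4$ and $\EE$ has conditional
probability at least $\frac12 e^{-2\delta t} \ge e^{-3 \delta t}$. From now
on only the indices $i_r$, $r \notin J$, are random. Define
$S = \{ i_r : r \in J \}$ and
$$
q(i) = \frac1u \, \E \big( \# \{ r \notin J : i_r = i \} \,\big|\, \EE \big),
\qquad
G = \{ i \in D : q(i) \ge p(i)/2 \}.
$$

Let $x \in K_S$. On the event $\EE$ we have
$\sum_{r \notin J} |x(i_r)| / p(i_r) \le A/\delta^2$. Taking the expectation
conditionally on $\EE$, we get
$u \sum_{i \in D} |x(i)| \, q(i)/p(i) \le A/\delta^2$. Hence
$$
\sum_{i \in G} |x(i)| \le \frac{2A}{\delta^2 u} \le \frac{16 A}{\delta^2 s}.
$$

Finally, let $h = p(D \setminus G)$, and let $Z$ be the number of
$r \notin J$ with $i_r \notin G$. Then $Z$ is binomial with parameters $u$
and $h$, while $\E (Z \,|\, \EE) \le uh/2$ by the definition of $G$.
Using Jensen's inequality and $1 - 1/e \ge 5/8$, we obtain
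$$
e^{-uh/2} \le \E (e^{-Z} \,|\, \EE) \le e^{3 \delta t} \, \E e^{-Z}
\le e^{3 \delta t - 5uh/8}.
$$
So $h \le 24 \, \delta t / u \le 96 \, \delta < 1/8$.
\end{proof}

To control all the coordinates, we iterate Lemma~\ref{most} in two different
ways. The second one is the reweighting scheme known from boosting \cite{F}.
Put
$$
g_j(K) = j! \, n^j \max_{\# T = j} |P_T K|, \qquad
\bar g_j(K) = (j!)^2 \sum_{\# T = j} |P_T K|.
$$

\begin{lemma}                                   \label{all}
  Let $K \subset \R^n$ be a compact symmetric convex set, $1 \le k \le n$
  and $A > 0$.

  (i) If $g_j(K) \le A^j$ for $1 \le j \le k$, then there is a set $S$ with
  $\# S < k$ such that $\|x\|_1 \le CA/k$ for all $x \in K_S$.

  (ii) If $\bar g_j(K) \le A^j$ for $1 \le j \le k$, then the same holds
  with the bound $C A \log(en/k) / k$.
\end{lemma}

\begin{proof}
(i) We construct sets $D_r$ with $\# D_r \le 8^{-r} n$, starting from
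$D_0 = [n]$. For $1 \le j \le k$,
$$
\sum_{T \subset D_r, \ \# T = j} |P_T K|
\le \frac{(\# D_r)^j}{j!} \cdot \frac{A^j}{j! \, n^j}
\le \frac{(8^{-r} A)^j}{(j!)^2}.
$$
Apply Lemma~\ref{most} to the uniform measure on $D_r$, with $s = 2^{-r-2} k$
and with $8^{-r} A$ in place of $A$. It gives sets $S_r$ and $G_r$. Put
$D_{r+1} = D_r \setminus G_r$, and stop when this set is empty. The sets
$G_r$ cover $[n]$, and the union $S$ of the sets $S_r$ has at most $k/2$
elements. For $x \in K_S$ we get $\|x\|_1 \le \sum_{r \ge 0} 4^{1-r} CA/k$,
which proves (i).

(ii) Let $b = \lceil 5 \log(4n/k) \rceil$. Give every $i \in [n]$ weight $1$.
For $r = 1, \ldots, b$, apply Lemma~\ref{most} with $D = [n]$, $s = k/(2b)$
and $p$ proportional to the current weights. It gives sets $S_r$ and $G_r$.
Then halve the weights on $G_r$.

Each step multiplies the total weight by at most $9/16$. Let $S_0$ be the set
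of indices that belong to fewer than $b/2$ of the sets $G_r$. Each of them has
final weight at least $2^{-b/2}$, so
$$
\# S_0 \le n \, (9 \sqrt2 / 16)^b \le n e^{-b/5} \le k/4.
$$
Thus $S = S_0 \cup S_1 \cup \cdots \cup S_b$ has at most $3k/4$ elements.
For $x \in K_S$,
$$
\frac{b}{2} \, \|x\|_1 \le \sum_{r=1}^b \sum_{i \in G_r} |x(i)|
\le b \cdot \frac{2 b \, CA}{k},
$$
which proves (ii).
\end{proof}

Lemma~\ref{all} needs a bound in every dimension $j \le k$, while
Theorem~\ref{sections} provides one only for $j = k$. We obtain the missing
bounds by passing to a section.

\begin{proof}[Proof of Theorem \ref{sections}]
We prove the two estimates together. Let $(\gamma_j, \ell_j, V)$ stand either
for $(g_j, \, 1, \, V_k(K))$ or for
$(\bar g_j, \, \log(en/j), \, \bar V_k(K))$.

Let $M \subset \R^n$ be a compact symmetric convex set. If $S$ and $T$ are
disjoint sets of cardinalities $i$ and $j$, then
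$P_T M_S = (P_{S \cup T} M) \cap \R^T$. So by \eqref{RS},
$$
|P_S M| \, |P_T M_S| \le \binom{i+j}{i} |P_{S \cup T} M|.
$$
If $S$ and $T$ intersect, then $|P_T M_S| = 0$. Take the maximum or the sum
over all pairs $S, T$. In the sum, each union of disjoint sets occurs
$\binom{i+j}{i}$ times. In both cases we get
\begin{equation}                                \label{supermult}
  \gamma_i(M) \, \min_{\# S = i} \gamma_j(M_S) \le \gamma_{i+j}(M).
\end{equation}

Put $\rho = 3 n \ell_k V$ and $a_j = \rho j / \ell_j$. The sequence $a_j$
increases. Since $k! \ge (k/e)^k$, the arithmetic mean of
$\ell_1, \ldots, \ell_k$ is at most $\ell_k + 1 \le 2 \ell_k$. Hence
$\ell_1 \cdots \ell_k \le (2 \ell_k)^k$, and
$$
\gamma_k(K) \le k! \, (nV)^k < a_1 \cdots a_k .
$$
So there is a smallest $d \in [k]$ for which one can find a set $S_0$ with
$$
\# S_0 \le k - d \qquad \text{and} \qquad
\gamma_d(K_{S_0}) < a_1 \cdots a_d .
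$$
Let $M = K_{S_0}$ and $1 \le j < d$. By the minimality of $d$, we have
$\gamma_{d-j}(M_S) \ge a_1 \cdots a_{d-j}$ whenever $\# S = j$. Then
\eqref{supermult} gives $\gamma_j(M) \le a_{d-j+1} \cdots a_d \le a_d^j$.
The same bound holds for $j = d$.

Now apply Lemma~\ref{all} to $M$, with $d$ in place of $k$ and $A = a_d$.
It gives a set $S_1$ with $\# S_1 \le d-1$ such that
$$
\|x\|_1 \le C a_d \ell_d / d = 3C \, n \ell_k V
\qquad \text{for all $x \in K_{S_0 \cup S_1}$}.
$$
Enlarge $S_0 \cup S_1$ to a set $S$ with exactly $k-1$ elements, and take
$E = \R^{S^c}$.
\end{proof}

\section{Duality for diameters of coordinate sections}   \label{s:duality}

To prove Theorem~\ref{duality}, we split the coordinates by a maximal volume
principle. On one part the section of $K$ has small projections, and on the
other part the section of $K^\circ$ does.

\begin{proof}[Proof of Theorem \ref{duality}]
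Let $u = \lceil (n+2-k-m)/2 \rceil \ge 1$. Given $\lambda > 0$, choose a set
$I \subset [n]$, possibly empty, that maximizes $\lambda^{-\# I} |P_I K|$.
Since $(k+u-2) + (m+u-2) \le n-1$, at least one of the following cases
occurs.

(1) $n - \# I \ge k + u - 1$. Consider the body $K_I$ in $\R^{I^c}$. Let
$T \subset I^c$ and $\# T = u$. By \eqref{RS} and the choice of $I$,
$$
|P_T K_I| = |(P_{I \cup T} K) \cap \R^T|
\le \binom{n}{u} \frac{|P_{I \cup T} K|}{|P_I K|}
\le \Big( \frac{e n \lambda}{u} \Big)^u .
$$
So $V_u(K_I) \le e n \lambda / u$. By Theorem~\ref{sections}, $K_I$ has a
coordinate section of dimension $n - \# I - u + 1 \ge k$ on which
$\|x\|_1 \le C n^2 \lambda / u$. Hence
\begin{equation}                                \label{case1}
  r_k(K) \le C_1 n^{3/2} \lambda / u.
\end{equation}

(2) $\# I \ge m + u - 1$. Consider the body $L = K^\circ \cap \R^I$, which is
the polar of $P_I K$ in $\R^I$. Let $T \subset I$ and $\# T = u$. By
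\eqref{RS} and the choice of $I$,
$$
|(P_I K) \cap \R^T| \ge \frac{|P_I K|}{|P_{I \setminus T} K|} \ge \lambda^u .
$$
The polar of this section in $\R^T$ is $P_T L$, so \eqref{santalo} gives
$V_u(L) \le 2 \pi e / (\lambda u)$. By Theorem~\ref{sections}, $L$ has a
coordinate section of dimension $\# I - u + 1 \ge m$ on which
$\|x\|_1 \le C n / (\lambda u)$. Hence
\begin{equation}                                \label{case2}
  r_m(K^\circ) \le C_2 n^{1/2} / (\lambda u).
\end{equation}

Now choose $\lambda$ so that $r_k(K) = 2 C_1 n^{3/2} \lambda / u$. Then
\eqref{case1} fails, so \eqref{case2} holds, and
$r_k(K) \, r_m(K^\circ) \le 2 C_1 C_2 \, (n/u)^2$.
\end{proof}

A power of $1/\e$ is necessary even for ellipsoids.

\begin{example}
  Let $0 < \e < 1/8$. For every sufficiently large even $n$ there are an
  ellipsoid $K$ in $\R^n$ and integers $k, m$ with $k + m \le (1-\e)n$ such
  that $r_k(K) \, r_m(K^\circ) \ge c/\e$.
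\end{example}

\begin{proof}
Put $d = n/2$, $l = \lceil \e n \rceil + 2$, $k = d+1$ and $m = d+1-l$.
Let $\Gamma$ be a $d \times n$ matrix with independent standard Gaussian
entries, and let $F$ be the span of its rows. For each $I$ with $\# I = k$,
let $x_I$ be a unit vector in the line $F \cap \R^I$. For each $J$ with
$\# J = m$, let $y_J$ be a unit vector in $\R^J$ that minimizes
$\|\Gamma y\|_2$.

By rotation invariance, each of these vectors is, up to sign, uniformly
distributed on the unit sphere of a space of dimension $j \ge n/4$. Comparing
the volumes of the octahedron and the ball, we see that such a vector has
$\|\cdot\|_1 \le a \sqrt j$ with probability at most $(Ca)^j$. There are at
most $2^{n+1}$ vectors. Taking a small absolute constant $a$, we conclude
that with probability tending to $1$ all of them have
$\|\cdot\|_1 \ge c \sqrt n$.

By a theorem of Szarek \cite{Sz}, for $l \le d/2$ the $l$-th smallest singular
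value of a $d \times d$ standard Gaussian matrix is at most $Cl/\sqrt d$ with
probability at least $1 - C e^{-c l^2}$. Apply this to a square submatrix of
$\Gamma$ that contains the columns in $J$. By interlacing, that singular value
is at least $\|\Gamma y_J\|_2$. Since $l \ge \e n$, with probability tending
to $1$ we have $\|\Gamma y_J\|_2 \le C \e \sqrt n$ for all $J$. Also, with
probability tending to $1$ all $d$ singular values of $\Gamma$ are at least
$c \sqrt n$, see \cite[Theorem II.13]{DS}. Then the orthogonal projection of
each $y_J$ onto $F$ has length at most $C\e$.

Fix a matrix with all these properties. Let $K$ be the ellipsoid with
semiaxes $1$ in $F$ and $\e$ in $F^\perp$. Then $x_I \in K$ for all $I$, and
$y_J \in C \e K^\circ$ for all $J$. Thus $r_k(K) \ge c$ and
$r_m(K^\circ) \ge c/\e$.
\end{proof}

\end{document}
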